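\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}

\title{Quantal Response Equilibrium in Auctions and Contests:\\
Characterization, Equivalence, and Nonparametric Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Auctions are a leading application of quantal response equilibrium (QRE), yet little is known about the equilibrium when both values and bids range over a continuum. We solve for logit QRE in a class of games that contains the standard auctions and contests with independent private values. There is exactly one symmetric equilibrium. Its joint distribution of types and bid ranks is an entropic optimal transport plan that does not depend on the payment rule, and no other regular quantal response function has this invariance. Revenue equivalence holds up to an entropy term, and the all-pay auction always raises more than the first-price auction. The primitives can also be recovered without observing types. With three or more bidders, and under a nondegeneracy condition, prices in a first- or second-price auction identify both the value distribution and an unknown analytic Luce response function.

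\medskip\noindent
\textbf{Keywords:} quantal response; auctions; revenue equivalence; optimal transport; nonparametric identification.\\
\textbf{JEL Classifications:} C14, C57, C72, D44.
\end{abstract}

\section{Introduction}

In a quantal response equilibrium (QRE), players choose better actions more often and correctly anticipate the errors of others (McKelvey and Palfrey, 1995). The concept is widely used to interpret bidding data, but it lacks the theory that makes Bayesian Nash equilibrium so useful in auctions. Under Nash behavior, the symmetric equilibrium can be written down, standard formats are equivalent (Myerson, 1981; Riley and Samuelson, 1981), and bids identify values (Guerre, Perrigne and Vuong, 2000). A QRE is a fixed point in a space of conditional bid densities, and in applications it is computed numerically on a grid.

Friedman and Gon\c{c}alves (2023) characterize QRE with a continuum of types when there are two actions, and they recover the quantal response function when types are observed. They leave larger action spaces open. In this paper, actions form a continuum, types are arbitrary, and the analyst need not observe them. We prove a QRE counterpart of each of the three classical results above.

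We study \emph{rank-order games}. Players with independent types submit bids and are ranked. Each receives a prize whose worth depends on her type and position, and makes a payment that depends on the bids. We impose no single-crossing condition and no restriction on the type distribution.

Our first result is that every such game has exactly one symmetric logit QRE, at every precision, and that it can be found in two separate steps (Theorem~\ref{thm:char}). The idea is to describe a bid by its rank, the probability that a rival bids less. The distribution of bids is endogenous, but the distribution of ranks is always uniform. Moreover, under logit the payment enters choice probabilities through a factor common to all types. These two facts force the joint distribution of types and ranks to solve a strictly concave assignment problem in which payments do not appear. The bid attached to each rank then solves a scalar equation.

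It follows that all payment rules misallocate the prizes in exactly the same way. Our second result is that this \emph{allocation equivalence} characterizes logit among all regular quantal response functions (Theorem~\ref{thm:equiv}). Comparing auction formats is therefore a test of logit against the whole nonparametric class.

Our third result concerns identification (Theorem~\ref{thm:id}). Suppose that the density of a bid is proportional to an unknown increasing analytic function of its payoff, with nonvanishing derivatives at zero. With three or more bidders, a single distribution of first- or second-price bids determines both this function and the distribution of values. No variation in competition or in covariates is needed. With two bidders this conclusion fails, although the logit model remains identified in the first-price auction.

In applications, we bound the failure of revenue equivalence uniformly over value distributions, rank the all-pay and first-price auctions, and extend allocation equivalence to common values. Throughout, we consider symmetric strategies, quasilinear payoffs, and a bid interval that is the same for all types, so bids above value are allowed.

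Section~\ref{sec:main} presents the model and the three theorems. Section~\ref{sec:app} contains the applications, Section~\ref{sec:test} derives testable restrictions, and Section~\ref{sec:concl} lists what remains open.

\subsection{Related literature}

The closest results on equilibrium are for games without private types. Anderson, Goeree and Holt (1998) solve the logit equilibrium of the complete-information all-pay auction, and Anderson, Goeree and Holt (2002) prove existence and uniqueness in a family of complete-information games with rank-based payoffs. Bayraktar and Zhang (2021) solve a mean field tournament among identical players with an entropic cost of effort. They pass to quantiles, as we do, and their formula is the analogue of our \eqref{eq:allpay} with a single type. With one type there is no assignment problem. For private values, Goeree, Holt and Palfrey (2002) and Bajari and Horta\c{c}su (2005) compute and estimate QRE numerically. We know of no earlier uniqueness, equivalence, or nonparametric identification theorem for that model.

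The link between logit choice and entropic optimal transport is known in matching (Galichon and Salani\'e, 2022) and in rational inattention (Engh, 2026). Blanchet, Carlier and Nenna (2018) use entropic transport to compute equilibria of large games, where the distribution of actions is an unknown of the problem. Our contribution is to see that, in rank-order games, both marginals are known in advance and payments drop out. Lemma~\ref{lem:schr} itself is classical; see Nutz (2022).

Regular QRE is due to Goeree, Holt and Palfrey (2005), in response to the concerns of Haile, Horta\c{c}su and Kosenok (2008). Melo, Pogorelskiy and Shum (2019) and Hoelzemann, Webb and Xie (2023) test QRE using variation across finite games. Sandomirskiy, Sung, Tamuz and Wincelberg (2023) derive mixed logit from an invariance across unrelated decisions; our invariance concerns equilibria under different payment rules. Finally, the idea of reading the moments of a mixing distribution from derivatives at one point appears in Fox, Kim, Ryan and Bajari (2012), where the kernel is known. Here the kernel is unknown too.

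\section{The games, equilibrium, and main results}\label{sec:main}

\subsection{Rank-order games with a continuum of actions}

There are $n\ge2$ players. Their types are drawn independently from a distribution $F$ on a measurable space $\mathcal X$. Each player learns her type and submits a bid in $[0,1]$. Order the bids as $b_1\ge\dots\ge b_n$; ties will have probability zero. A player of type $x$ in position $k$ obtains
\[
V_k(x)-t_k(b_k,b_{k+1},\dots,b_n).
\]
We maintain two assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item \textbf{Prizes}: each $V_k$ is bounded and measurable.
\item \textbf{Payments}: each $t_k$ is Lipschitz and nondecreasing in the coordinatewise order.
\end{enumerate}
We call $(t_k)$ the \emph{payment rule}. In a \emph{single-object auction}, the type is a value $v\in[0,\bar v]$, with $V_1(v)=v$ and $V_k=0$ for $k>1$. The first-price auction has $t_1=b_1$ and the second-price auction has $t_1=b_2$, with losers paying nothing. The all-pay auction has $t_k=b_k$ for every $k$. The class also contains wars of attrition, position auctions, pay-as-bid and uniform-price auctions with unit demand, and contests with several prizes.

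A symmetric strategy $\sigma$ measurably assigns a bid density $\sigma(\cdot\mid x)$ to every $x\in\mathcal X$. It induces a bid density $g=\int\sigma(\cdot\mid x)\diff F(x)$ with distribution function $G$. The \emph{rank} of the bid $b$ is $q=G(b)$. A player with rank $q$ finishes in position $k$ with probability $p_k(q):=\binom{n-1}{k-1}(1-q)^{k-1}q^{n-k}$. Her interim payoff is therefore
\begin{equation}\label{eq:payoff}
u_x(b)=R(x,G(b))-P(b),\qquad R(x,q):=\sum_{k}p_k(q)V_k(x),
\end{equation}
where $P(b)$ is the expected payment of the bid $b$ against $G$.

If $G$ is strictly increasing with inverse $\beta$, then $P(\beta(q))=\T\beta(q)$, where
\[
\T\beta(q):=\sum_k p_k(q)\,\E\big[t_k\big(\beta(q),\beta(qU_{k+1}),\dots,\beta(qU_n)\big)\big]
\]
and $U_{k+1}\ge\dots\ge U_n$ are the order statistics of $n-k$ independent uniform variables on $[0,1]$. In a single-object auction we write $w(q):=q^{n-1}$ and $W(b):=w(G(b))$, so that $u_v=vW-P$.

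\subsection{Quantal response equilibrium}

A \emph{quantal response function} $Q$ maps each payoff function $u\in C[0,1]$ to a continuous probability density $Q(u)$ on $[0,1]$. Adapting Goeree, Holt and Palfrey (2005), we call $Q$ \emph{regular} if it satisfies the following axioms.\footnote{Their responsiveness axiom is not needed for any of our results.}
\begin{enumerate}[label=(R\arabic*)]
\item \textbf{Interiority}: $Q(u)>0$, and $Q$ maps bounded sets to bounded sets.
\item \textbf{Continuity}: $Q$ is continuous in the supremum norm.
\item \textbf{Monotonicity}: $Q(u)(b)>Q(u)(b')$ if and only if $u(b)>u(b')$.
\end{enumerate}
A \emph{Luce rule} has $Q(u)\propto\varphi\circ u$ for a continuous, strictly increasing $\varphi:\mathbb R\to(0,\infty)$, which we normalize by $\varphi(0)=1$. Every Luce rule is regular. \emph{Logit} with precision $\lambda>0$ is the case $\varphi(s)=e^{\lambda s}$.

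\begin{definition}
A \emph{QRE} is a symmetric strategy $\sigma$ with $\sigma(\cdot\mid x)=Q(u_x)$ for all $x\in\mathcal X$, where $u_x$ is given by \eqref{eq:payoff}.
\end{definition}

\begin{lemma}\label{lem:exist}
If $Q$ is regular, a QRE exists. In every QRE, $g$ is continuous and positive.
\end{lemma}
\begin{proof}See Appendix~\ref{app:exist}.\end{proof}

\subsection{Uniqueness and characterization}

Fix $\lambda>0$. A \emph{coupling} is a density $\rho(x,q)$, with respect to $F\otimes\diff q$, whose marginals are $F$ and the uniform distribution on $[0,1]$. Consider the problem of assigning ranks to types so as to maximize expected prizes net of an entropy penalty:
\begin{equation}\label{eq:eot}
\max_{\rho\text{ a coupling}}\ \iint\Big(R-\frac1\lambda\log\rho\Big)\rho\,\diff F\diff q .
\end{equation}

\begin{lemma}\label{lem:schr}
Let $R$ be bounded, measurable, and Lipschitz in $q$ uniformly in $x$. There is a unique pair $(A,B)$, with $A$ bounded and measurable, $B$ continuous, and $B(0)=0$, such that $\pi(x,q):=e^{\lambda(R(x,q)-A(x)-B(q))}$ satisfies
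\begin{equation}\label{eq:marg}
\int_0^1\pi(x,q)\diff q=1\ \text{ for all }x,\qquad \int\pi(x,q)\diff F(x)=1\ \text{ for all }q.
\end{equation}
Moreover, $\pi$ is the unique solution of \eqref{eq:eot}, up to null sets.
\end{lemma}
\begin{proof}See Appendix~\ref{app:schr}.\end{proof}

The payment rule plays no part in Lemma~\ref{lem:schr}. It enters only through the next equation.

\begin{lemma}\label{lem:volt}
For every continuous $B$, there is a unique pair $(\beta,c)$, with $c>0$ and $\beta:[0,1]\to[0,1]$ increasing and continuously differentiable, such that
\begin{equation}\label{eq:volt}
\beta'(q)=c\,e^{\lambda(\T\beta(q)-B(q))},\qquad\beta(0)=0,\quad\beta(1)=1.
\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{app:volt}.\end{proof}

\begin{theorem}\label{thm:char}
Every rank-order game has exactly one logit QRE for each $\lambda>0$. It is
\begin{equation}\label{eq:sigma}
\sigma(b\mid x)=\pi(x,G(b))\,G'(b),\qquad G=\beta^{-1},
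\end{equation}
where $\pi$ and $B$ are given by Lemma~\ref{lem:schr} and $\beta$ solves \eqref{eq:volt}. In particular, the joint density of type and rank is $\pi$, whatever the payment rule.
\end{theorem}
\begin{proof}
\emph{Only if}: Let $\sigma$ be a logit QRE, and put $Z(x):=\int_0^1e^{\lambda u_x(b)}\diff b$. By Lemma~\ref{lem:exist}, $\beta:=G^{-1}$ has the continuous, positive derivative $\beta'=1/g(\beta)$. The density of the rank of type $x$ is
\[
\sigma(\beta(q)\mid x)\,\beta'(q)=e^{\lambda(R(x,q)-\tilde A(x)-\tilde B(q))},
\qquad \tilde A:=\frac{\log Z}{\lambda},\quad \tilde B:=\T\beta-\frac{\log\beta'}{\lambda}.
\]
Its integral over $q$ is one. Its integral against $F$ is $g(\beta(q))\beta'(q)=1$. Since $\tilde A$ is bounded and $\tilde B$ is continuous, Lemma~\ref{lem:schr} implies that this density is $\pi$ and that $\tilde B-B$ is constant. The first statement is \eqref{eq:sigma} and the second is \eqref{eq:volt}.

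\emph{If}: Define $\sigma$ by \eqref{eq:sigma}. By \eqref{eq:marg}, each $\sigma(\cdot\mid x)$ is a density and the induced bid distribution is $G$. By \eqref{eq:volt}, $G'(b)=c^{-1}e^{\lambda(B(G(b))-P(b))}$. Hence
\[
\sigma(b\mid x)=c^{-1}e^{-\lambda A(x)}\,e^{\lambda(R(x,G(b))-P(b))},
\]
which is the logit response to $u_x$.
\end{proof}

No fixed point over strategies remains: \eqref{eq:eot} is a strictly concave program, and \eqref{eq:volt} is solved by adjusting the number $c$. Comparative statics follow as well. For instance, the expected value of the prizes, $n\iint R\pi\diff F\diff q$, is nondecreasing in $\lambda$. To see this, multiply the objective in \eqref{eq:eot} by $\lambda$ and add the optimality inequalities for two precisions.

\subsection{Allocation equivalence}

The joint distribution of type and rank determines which types obtain which prizes. Under Nash behavior, standard single-object auctions share this distribution because they are all efficient. Under logit none is efficient when values differ, and they still share it.

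\begin{definition}
$Q$ satisfies \emph{allocation equivalence} if, in any two rank-order games that differ only in their payment rules, all QRE induce the same joint distribution of type and rank.
\end{definition}

\begin{theorem}\label{thm:equiv}
A regular quantal response function satisfies allocation equivalence if and only if it is logit.
\end{theorem}
\begin{proof}
\emph{If}: This is Theorem~\ref{thm:char}.

\emph{Only if}: Let $\Gamma(u)$ denote the distribution function of $Q(u)$. By (R3), bids with equal payoffs have equal densities. In particular, $\Gamma(0)$ is the identity.

\emph{Step 1.} Fix $a\ge0$ and let $u(b):=-ab$. We claim that, for every $r\in C[0,1]$,
\begin{equation}\label{eq:group}
\Gamma\big(u+r\circ\Gamma(u)\big)=\Gamma(r)\circ\Gamma(u).
\end{equation}
By (R2) and the Weierstrass theorem, it is enough to treat polynomials. The $p_k$ span the polynomials of degree less than $n$, so $r=\sum_kp_kV_k$ for some $n\ge2$ and some numbers $V_k$. Take two types. Type $0$ values every prize at zero. Type $1$ has the values $V_k$ and probability $\varepsilon$. Compare the payment rule $t_k=ab_k$ with the rule $t_k=0$.

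By Lemma~\ref{lem:exist} both games have a QRE. Their bid distributions $G_\varepsilon$ and $G^0_\varepsilon$ satisfy
\[
G_\varepsilon=(1-\varepsilon)\Gamma(u)+\varepsilon\,\Gamma(u+r\circ G_\varepsilon),\qquad
G^0_\varepsilon=(1-\varepsilon)\Gamma(0)+\varepsilon\,\Gamma(r\circ G^0_\varepsilon).
\]
As $\varepsilon\to0$, they converge uniformly to $\Gamma(u)$ and to the identity. By allocation equivalence, the rank of type $1$ has the same distribution function $K_\varepsilon$ in the two games. Thus $K_\varepsilon\circ G_\varepsilon=\Gamma(u+r\circ G_\varepsilon)$ and $K_\varepsilon\circ G^0_\varepsilon=\Gamma(r\circ G_\varepsilon^0)$. The second identity and (R2) give $K_\varepsilon\to\Gamma(r)$ uniformly. The first then gives \eqref{eq:group}.

\emph{Step 2.} Take $h\in C[0,1]$ and $b<b'$ with $d:=h(b)-h(b')\ge0$. Apply \eqref{eq:group} with $a=d/(b'-b)$ and $r=(h-u)\circ\Gamma(u)^{-1}$, and differentiate:
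\[
Q(h)=\big(Q(r)\circ\Gamma(u)\big)\cdot Q(u).
\]
The function $h-u$ takes the same value at $b$ and $b'$. By (R3), so does $Q(r)\circ\Gamma(u)$. Hence $\log Q(h)(b)-\log Q(h)(b')$ depends only on $(b,b',d)$; call it $D(b,b',d)$.

Given two disjoint pairs of bids, choose $h$ equal to $d$ at the lower bid of each pair and to $0$ at the higher bid. Then (R3) shows that the two pairs have the same $D$. Any two pairs are disjoint from a third, so $D$ depends only on $d$. Using three bids gives $D(d+d')=D(d)+D(d')$, and $D(d)>0$ for $d>0$ by (R3). Therefore $D(d)=\lambda d$ for some $\lambda>0$.

\emph{Step 3.} Put $\kappa_h:=\log Q(h)-\lambda h$. By Step 2, $\kappa_h(b)=\kappa_h(b')$ whenever $b<b'$ and $h(b)\ge h(b')$. Fix $h$, let $\eta_N:=\max\{|h(b)-h(b')|:|b-b'|\le2/N\}$, and set $h_N(b):=h(b)+\eta_N\sin(2\pi Nb)$. At each peak of the sine, $h_N$ is at least as large as at the next two troughs. So $\kappa_{h_N}$ takes a single value on all the troughs. As $N\to\infty$, the troughs become dense and $\kappa_{h_N}\to\kappa_h$ uniformly, by (R1) and (R2). Thus $\kappa_h$ is constant, and $Q$ is logit.
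\end{proof}

\subsection{Identification}

Now consider a single-object auction in which the analyst sees $G$ but no values. A \emph{model} is a pair $(F,\varphi)$ consisting of a boundedly supported distribution of nonnegative values and a Luce rule. Both $W$ and $P$ can be computed from $G$. In any QRE,
\begin{equation}\label{eq:mix}
g(b)=\int\varphi\big(vW(b)-P(b)\big)\diff\nu(v),\qquad
\diff\nu:=\frac{\diff F}{Z},\quad Z(v):=\int_0^1\varphi(vW-P)\diff b.
\end{equation}
The \emph{equilibrium payoffs} are the numbers $vW(b)-P(b)$ with $b\in[0,1]$ and $v$ in the support of $F$. They form an interval, since $b=0$ gives every type a payoff of zero in the auctions below. We call the model \emph{analytic} if $\varphi$ is real-analytic on a neighborhood of this interval. We call it \emph{nondegenerate} if $F$ is not concentrated at zero and $\varphi^{(k)}(0)\ne0$ for all $k\ge1$. The conditions on $\varphi$ hold for logit and for every finite mixture of increasing exponentials.

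\begin{theorem}\label{thm:id}
Suppose that $G$ is a QRE bid distribution for two models $(F,\varphi)$ and $(\tilde F,\tilde\varphi)$.
\begin{enumerate}[label=(\arabic*)]
\item Consider a first- or second-price auction with $n\ge3$. If both models are analytic and the first is nondegenerate, then $F=\tilde F$, and $\varphi=\tilde\varphi$ on the equilibrium payoffs.
\item Consider a first-price auction with $n=2$. If both models are logit, with precisions $\lambda$ and $\tilde\lambda$, then $F=\tilde F$ and $\lambda=\tilde\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{(1)}: Let $r(b):=P(b)/W(b)$ be the expected price conditional on winning. As $b\downarrow0$, we have $W(b)\sim(g(0)b)^{n-1}$. Also, $r(b)=b$ in the first-price auction and $r(b)\sim\frac{n-1}{n}b$ in the second-price auction. Since $n\ge3$,
\begin{equation}\label{eq:scales}
r\to0\qquad\text{and}\qquad W=o(r).
\end{equation}
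Write $\varphi_k:=\varphi^{(k)}(0)$ and $\mu_k:=\int v^k\diff\nu>0$, with tildes for the second model. Because $vW-P=W(v-r)$ and $v$ is bounded, Taylor's theorem turns \eqref{eq:mix} into
\[
g=\sum_{j=0}^{k}\frac{\varphi_j}{j!}\,W^j\int(v-r)^j\diff\nu+O(W^{k+1}).
\]
The same expansion holds for the second model, with the same $g$, $W$, and $r$.

We show by induction that $\varphi_k=\tilde\varphi_k$ and $\mu_k=\tilde\mu_k$. For $k=0$, we have $\varphi_0=\tilde\varphi_0=1$ and $\mu_0=g(0)=\tilde\mu_0$. Suppose the claim holds for all indices below $k$. The terms with $j<k$ then agree in the two expansions. Subtract, divide by $W^k/k!$, and use \eqref{eq:scales}:
\[
(\varphi_k\mu_k-\tilde\varphi_k\tilde\mu_k)-k\,r\,\mu_{k-1}(\varphi_k-\tilde\varphi_k)=O(r^2)+O(W)=o(r).
\]
Letting $b\downarrow0$ gives $\varphi_k\mu_k=\tilde\varphi_k\tilde\mu_k$. Dividing what remains by $r$ gives $\varphi_k=\tilde\varphi_k$. Since $\varphi_k\ne0$, it follows that $\mu_k=\tilde\mu_k$.

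The measures $\nu$ and $\tilde\nu$ have bounded supports and equal moments, so they coincide. The two models therefore have the same support and the same interval of equilibrium payoffs. By analyticity, $\varphi=\tilde\varphi$ on that interval. Hence $Z=\tilde Z$ on the support, and $F=\tilde F$.

\emph{(2)}: See Appendix~\ref{app:id}.
\end{proof}

Two unknown functions can be recovered from one because, near the lowest bid, the price and the probability of winning vanish at different rates. The price reveals the shape of $\varphi$, and the probability of winning reveals the moments of $\nu$.

Transaction prices are enough. Their distribution is $G^n$ in the first-price auction and $nG^{n-1}-(n-1)G^n$ in the second-price auction. Since $0<g(0)<\infty$, the order to which it vanishes at zero identifies $n$, after which it identifies $G$.

\begin{remark}
Some restriction on the derivatives of $\varphi$ is necessary. If $\varphi$ is affine on the feasible payoffs, then $g$ depends on $\nu$ only through $\mu_0$ and $\mu_1$.

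Part (1) also needs three bidders. Take a first-price auction with $n=2$, $F=\delta_{10}$, and logit precision $1/10$. Then $g\ge1/e$, so the payoff $(10-b)G(b)$ has a positive derivative, and so does $g$. Also, $G$ is analytic on a neighborhood of $[0,1]$ because it solves an analytic differential equation. For any $\tilde v>10$, put $\tilde u(b):=(\tilde v-b)G(b)$ and $\tilde\varphi:=g\circ\tilde u^{-1}/g(0)$, extended to a Luce rule. The analytic model $(\delta_{\tilde v},\tilde\varphi)$ generates the same $G$.
\end{remark}

\section{Applications}\label{sec:app}

This section concerns logit QRE. In a single-object auction, let $m(q):=\E[v\mid q]$ be the mean value of the bidders at rank $q$. The second equation in \eqref{eq:marg} reads $e^{\lambda B(q)}=\int e^{\lambda(vw(q)-A(v))}\diff F$. Differentiating it gives
\begin{equation}\label{eq:B}
B(q)=\int_0^qm\diff w,\qquad m'(q)=\lambda w'(q)\operatorname{Var}(v\mid q)\ge0.
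\end{equation}
Thus $B(q)$ is the Nash payment at rank $q$ in an auction whose values have the quantile function $m$.

\subsection{Revenue equivalence}

Taking logarithms in \eqref{eq:volt} shows that, in every rank-order game,
\[
P(\beta(q))=P(0)+B(q)+\frac1\lambda\log\frac{g(0)}{g(\beta(q))}.
\]
If $P(0)=0$, expected revenue is therefore
\[
n\int_0^1B(q)\diff q+\frac n\lambda\Big(\log g(0)-\int_0^1g\log g\,\diff b\Big).
\]
The first term is common to all payment rules, so they differ only through the entropy term. For the three standard formats, we can bound the departure from Myerson's payment formula without any assumption on $F$ or $n$. Let $\omega(v)$ be the probability that type $v$ wins, which is the same in all formats, and let $\tau(v)$ be her expected payment.

\begin{proposition}\label{prop:rev}
Let values lie in $[0,1]$. In the first-price, second-price, and all-pay auctions,
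\[
\Big|\tau(v)-\Big(v\,\omega(v)-\int_0^v\omega(s)\diff s\Big)\Big|\le\frac{1+\log(1+\lambda)}{\lambda}\qquad\text{for all }v\in[0,1].
\]
If $F$ is continuous and strictly increasing on $[0,1]$, then for every $v\in(0,1)$, $\omega(v)$ and $\tau(v)$ converge to their Bayesian Nash values as $\lambda\to\infty$.
\end{proposition}
\begin{proof}See Appendix~\ref{app:rev}.\end{proof}

\subsection{The all-pay auction}

In the all-pay auction $\T\beta=\beta$, and \eqref{eq:volt} integrates to
\begin{equation}\label{eq:allpay}
\beta(q)=-\frac1\lambda\log\big(1-(1-e^{-\lambda})N(q)\big),\qquad
N(q):=\frac{\int_0^qe^{-\lambda B(s)}\diff s}{\int_0^1e^{-\lambda B(s)}\diff s}.
\end{equation}
Under Nash behavior, the all-pay and first-price auctions raise the same revenue. Logit errors always break the tie in the same direction.

\begin{proposition}\label{prop:allpay}
\begin{enumerate}[label=(\arabic*)]
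\item For all $F$, $n$, and $\lambda$, every type has a strictly higher expected payment in the all-pay auction than in the first-price auction.
\item Let $n=2$, and let $F$ be continuous with support in $[0,1]$. For every $\lambda$, each interior quantile of all-pay bids strictly exceeds the same quantile of Bayesian Nash bids.
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix~\ref{app:allpay}.\end{proof}

Part (2) is a private-value counterpart of the overdissipation result of Anderson, Goeree and Holt (1998).

\subsection{Common values}

Keep types independent, but let the prize in position $k$ be a bounded measurable function of all the types, with the rivals listed in the order of their bids. Given a coupling $\rho$, let $R_\rho(x,q)$ be the expected prize of type $x$ at rank $q$ when the rivals' type--rank pairs are independent draws from $\rho$.

\begin{proposition}\label{prop:cv}
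For each payment rule, the logit QRE correspond one-to-one to the couplings $\pi$ that solve \eqref{eq:eot} for $R=R_\pi$. Hence the set of equilibrium distributions of type and rank does not depend on the payment rule. If each prize is a function of the player's own type plus a function of the rivals' types, the logit QRE exists and is unique.
\end{proposition}
\begin{proof}See Appendix~\ref{app:cv}.\end{proof}

\section{Nonparametric tests}\label{sec:test}

When values are observed, as in the laboratory, Theorem~\ref{thm:equiv} supplies a restriction that does not involve the value of $\lambda$. Treatments that differ only in their payment rules must have the same joint distribution of value and bid rank. Every other regular quantal response function violates this restriction in some pair of rank-order games.

When only bids are observed, the next result gives all the restrictions of the logit model. Fix a single-object auction, a precision $\lambda$, and a distribution $G$ on $[0,1]$ with a continuous, positive density. Define the function $L$ on $[0,\lambda]$ by
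\[
L(\lambda W(b)):=g(b)\,e^{\lambda P(b)},
\]
and let $\partial$ denote differentiation.

\begin{proposition}\label{prop:test}
$G$ is the logit QRE bid distribution for some $F$ on $[0,\bar v]$ if and only if $L$ is infinitely differentiable on $[0,\lambda)$ and
\[
\partial^{\,j}(\bar v-\partial)^kL\ge0\ \text{ on }[0,\lambda)\qquad\text{for all }j,k\ge0.
\]
In that case $L(s)=\int e^{sv}\diff\nu(v)$ for a unique measure $\nu$ on $[0,\bar v]$, and $\diff F=Z\diff\nu$ with $Z$ as in \eqref{eq:mix}.
\end{proposition}
\begin{proof}See Appendix~\ref{app:test}.\end{proof}

The mean value behind a bid is $\E[v\mid b]=(L'/L)(\lambda W(b))$. In the first-price auction this gives, for $b>0$,
\[
\E[v\mid b]=b+\frac{G(b)}{(n-1)g(b)}+\frac{g'(b)}{\lambda\,g(b)\,W'(b)}.
\]
The first two terms are the pseudo-value of Guerre, Perrigne and Vuong (2000). The third corrects it for bidding errors and is an instance of Tweedie's formula (Efron, 2011).

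\section{Conclusion}\label{sec:concl}

Logit QRE in auctions and contests has much of the structure of Bayesian Nash equilibrium. The symmetric equilibrium is unique, the allocation is independent of the payment rule, and in first-price auctions the primitives are identified from bids. Allocation equivalence singles out logit, whereas identification extends to an infinite-dimensional family of response functions.

Several questions remain. We have not treated asymmetric equilibria, correlated types, risk aversion, reserve prices, or rules that forbid bids above value. We do not know whether Proposition~\ref{prop:allpay}(2) holds for more than two bidders. Finally, Theorem~\ref{thm:id} uses the behavior of $G$ to all orders. It establishes identification but gives no rate of estimation, and we expect nonparametric estimators to converge slowly.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
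\item Anderson, S., J. Goeree, and C. Holt (1998). Rent seeking with bounded rationality: An analysis of the all-pay auction. \emph{Journal of Political Economy} 106, 828--853.
\item Anderson, S., J. Goeree, and C. Holt (2002). The logit equilibrium: A perspective on intuitive behavioral anomalies. \emph{Southern Economic Journal} 69, 21--47.
\item Bajari, P., and A. Horta\c{c}su (2005). Are structural estimates of auction models reasonable? Evidence from experimental data. \emph{Journal of Political Economy} 113, 703--741.
\item Bayraktar, E., and Y. Zhang (2021). Terminal ranking games. \emph{Mathematics of Operations Research} 46. arXiv:1906.09628.
\item Blanchet, A., G. Carlier, and L. Nenna (2018). Computation of Cournot--Nash equilibria by entropic regularization. \emph{Vietnam Journal of Mathematics} 46. arXiv:1609.02814.
\item Efron, B. (2011). Tweedie's formula and selection bias. \emph{Journal of the American Statistical Association} 106, 1602--1614.
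\item Engh, C. (2026). On rational inattention with arbitrary choice sets. arXiv:2603.15548.
\item Fox, J., K. Kim, S. Ryan, and P. Bajari (2012). The random coefficients logit model is identified. \emph{Journal of Econometrics} 166, 204--212.
\item Friedman, E., and D. Gon\c{c}alves (2023). Quantal response equilibrium with a continuum of types: Characterization and nonparametric identification. arXiv:2307.08011.
\item Galichon, A., and B. Salani\'e (2022). Cupid's invisible hand: Social surplus and identification in matching models. \emph{Review of Economic Studies} 89, 2600--2629.
\item Goeree, J., C. Holt, and T. Palfrey (2002). Quantal response equilibrium and overbidding in private-value auctions. \emph{Journal of Economic Theory} 104, 247--272.
\item Goeree, J., C. Holt, and T. Palfrey (2005). Regular quantal response equilibrium. \emph{Experimental Economics} 8, 347--367.
\item Guerre, E., I. Perrigne, and Q. Vuong (2000). Optimal nonparametric estimation of first-price auctions. \emph{Econometrica} 68, 525--574.
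\item Haile, P., A. Horta\c{c}su, and G. Kosenok (2008). On the empirical content of quantal response equilibrium. \emph{American Economic Review} 98, 180--200.
\item Hoelzemann, J., R. Webb, and E. Xie (2023). Non-parametric identification and testing of quantal response equilibrium. Working paper.
\item McKelvey, R., and T. Palfrey (1995). Quantal response equilibria for normal form games. \emph{Games and Economic Behavior} 10, 6--38.
\item Melo, E., K. Pogorelskiy, and M. Shum (2019). Testing the quantal response hypothesis. \emph{International Economic Review} 60, 53--74.
\item Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.
\item Nutz, M. (2022). \emph{Introduction to Entropic Optimal Transport}. Lecture notes, Columbia University.
\item Riley, J., and W. Samuelson (1981). Optimal auctions. \emph{American Economic Review} 71, 381--392.
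\item Sandomirskiy, F., P. H. Sung, O. Tamuz, and B. Wincelberg (2023). Independence of irrelevant decisions in stochastic choice. arXiv:2312.04827.
\item Widder, D. (1941). \emph{The Laplace Transform}. Princeton University Press.
\end{list}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:exist}}\label{app:exist}

Payoffs are uniformly bounded, so (R1) gives a constant $C\ge1$ that bounds every quantal response arising in the game. In a QRE, $g$ is thus positive, and it is continuous by dominated convergence.

Let $\mathcal G$ be the set of $C$-Lipschitz distribution functions with $G(0)=0$ and $G(1)=1$. It is convex and compact in $C[0,1]$. Map $G\in\mathcal G$ to the distribution function of $\int Q(u_x)\diff F(x)$, which again lies in $\mathcal G$.

We check that this map is continuous. Moving a bid from $b$ to $b'$ changes the bidder's position with probability at most $(n-1)C|b-b'|$. With (A1) and (A2), this makes the functions $u_x$ Lipschitz, uniformly over $x$ and $G\in\mathcal G$. For fixed $x$ and $b$, the realized payoff is a bounded function of the rivals' bids that is continuous except at ties. So if $G_j\to G$ in $\mathcal G$, the corresponding functions $u_x$ converge pointwise, and hence uniformly. Continuity of the map follows from (R2) and dominated convergence. Schauder's theorem gives a fixed point, and the quantal responses to it form a QRE.\qed

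\subsection{Proof of Lemma~\ref{lem:schr}}\label{app:schr}

Let $\ell$ be a Lipschitz constant of $R$ in $q$. The $\ell$-Lipschitz functions with $B(0)=0$ form a compact convex subset of $C[0,1]$. For such a $B$, define
\[
A_B(x):=\frac1\lambda\log\int_0^1e^{\lambda(R(x,q)-B(q))}\diff q,\qquad
B^+(q):=\frac1\lambda\log\int e^{\lambda(R(x,q)-A_B(x))}\diff F(x).
\]
The function $B^+$ is $\ell$-Lipschitz and depends continuously on $B$. By Schauder's theorem, $B\mapsto B^+-B^+(0)$ has a fixed point. At this fixed point, $\pi=e^{\lambda(R-A_B-B)}$ integrates over $q$ to one, and against $F$ to the constant $e^{\lambda B^+(0)}$. By Fubini's theorem, that constant is one.

Suppose $(\tilde A,\tilde B)$ is another such pair, with density $\tilde\pi$. Then $\log(\pi/\tilde\pi)$ is a function of $x$ plus a function of $q$. As the marginals agree,
\[
\iint(\pi-\tilde\pi)\log(\pi/\tilde\pi)\diff F\diff q=0.
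\]
The integrand is nonnegative, so $\pi=\tilde\pi$ almost everywhere. Thus $B-\tilde B$ is almost everywhere constant, and continuity and the normalization give $B=\tilde B$. The first equation in \eqref{eq:marg} then gives $A=\tilde A$ at every $x$.

Finally, for any coupling $\rho$, the objective in \eqref{eq:eot} equals
\[
\int A\diff F+\int_0^1B\diff q-\frac1\lambda\iint\rho\log\frac\rho\pi\diff F\diff q.
\]
The last integral is nonnegative, and it is zero only if $\rho=\pi$ almost everywhere.\qed

\subsection{Proof of Lemma~\ref{lem:volt}}\label{app:volt}

For $c>0$ and a continuous, nondecreasing $\beta\ge0$, define
\[
\Phi_c\beta(q):=c\int_0^q\exp\big\{\lambda\big(\T[\min\{\beta,1\}](s)-B(s)\big)\big\}\diff s .
\]
By (A2), the integrand has four properties. It is continuous in $s$. It lies between two positive constants $C_1$ and $C_2$. It is nondecreasing in $\beta$. And it changes by at most $C_3\sup_{s'\le s}|\beta(s')-\tilde\beta(s')|$ when $\beta$ is replaced by $\tilde\beta$.

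Hence $\Phi_c$ has Lipschitz constant at most $cC_3/\kappa$ in the norm $\sup_qe^{-\kappa q}|\beta(q)|$. For large $\kappa$ it is a contraction, uniformly for $c$ in a bounded set. It therefore has a unique fixed point $\beta_c$, which depends continuously on $c$.

Let $c<c'$. Iterating $\Phi_c$ and $\Phi_{c'}$ from zero gives $\beta_c\le\beta_{c'}$. Substituting this into the integrand gives $\beta_{c'}(1)\ge(c'/c)\beta_c(1)>\beta_c(1)$. Also, $cC_1\le\beta_c(1)\le cC_2$. So exactly one $c$ has $\beta_c(1)=1$. For this $c$ the truncation is inactive, and $\beta_c$ solves \eqref{eq:volt}. Conversely, any solution of \eqref{eq:volt} is a fixed point of $\Phi_c$ with $\beta(1)=1$.\qed

\subsection{Proof of Theorem~\ref{thm:id}(2)}\label{app:id}

Let $p(q):=q\beta(q)$ be the expected payment at rank $q$. Define
\[
M(z):=\int e^{\lambda vz}\diff\nu(v),\qquad\tilde M(z):=\int e^{\tilde\lambda vz}\diff\tilde\nu(v).
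\]
These are entire functions of order at most one, and they are positive on the real line. By \eqref{eq:mix},
\[
\beta'=e^{\lambda p}/M=e^{\tilde\lambda p}/\tilde M\qquad\text{on }[0,1].
\]
Suppose that $\delta:=\lambda-\tilde\lambda\ne0$. Then $p=\delta^{-1}\log(M/\tilde M)$. Since $\beta=p/q$, we also have
\begin{equation}\label{eq:mono}
p=q\,p'-q^2e^{\lambda p}/M\qquad\text{on }(0,1).
\end{equation}
The function $p$ continues analytically along every path in $\mathbb C$ that avoids the zeros of $M\tilde M$, and \eqref{eq:mono} persists under continuation.

Let $z_0$ be one of these zeros, and let $k\in\mathbb Z$ be the order of $M/\tilde M$ at $z_0$. Take a loop based at $q=1/2$ that winds once around $z_0$ and around no other zero. Traversing it $j$ times adds $2\pi i\,jk/\delta$ to $p$. It leaves $p'$, $M$, and $|e^{\lambda p}|$ unchanged. The right side of \eqref{eq:mono} thus stays bounded as $j\to\infty$, which forces $k=0$.

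So $M$ and $\tilde M$ have the same zeros, with the same multiplicities. By Hadamard's factorization theorem, two such functions of order at most one have a ratio of the form $e^{a_0+a_1z}$. Hence $p$ is affine. As $p(0)=0$, the function $\beta=p/q$ is constant, a contradiction.

Therefore $\lambda=\tilde\lambda$ and $M=\tilde M$. The two measures have the same moments, so $\nu=\tilde\nu$. Since $Z=\tilde Z$, we conclude that $F=\tilde F$.\qed

\subsection{Proof of Proposition~\ref{prop:rev}}\label{app:rev}

Let $H(v):=-\int\sigma(b\mid v)\log\sigma(b\mid v)\diff b$. Taking expectations in $\log\sigma=\lambda u_v-\log Z(v)$ gives $-H=\lambda(v\omega-\tau)-\log Z$. Also, $(\log Z)'=\lambda\omega$. Hence
\[
\tau(v)-\Big(v\,\omega(v)-\int_0^v\omega(s)\diff s\Big)=\frac{H(v)-\log Z(0)}{\lambda}.
\]
In all three formats $0\le P(b)\le b$, so $1\ge Z(0)\ge\int_0^1e^{-\lambda b}\diff b\ge1/(1+\lambda)$. Moreover, $-\log\max_b\sigma(b\mid v)\le H(v)\le0$. It thus suffices to show that $\sigma\le e(1+\lambda)$, that is,
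\begin{equation}\label{eq:Z}
Z(v)\ge\frac{e^{\lambda u^*}}{e(1+\lambda)},\qquad u^*:=\max_bu_v(b).
\end{equation}

In the second-price auction, $u_v(b)=\int_0^b(v-s)\diff W(s)\ge u^*-|b-v|$. So $Z(v)\ge e^{\lambda u^*}\int_0^1e^{-\lambda s}\diff s$, which implies \eqref{eq:Z}.

In the other two formats, some maximizer satisfies $b^*\le v$. Then $u^*\le1-b^*$, and $u_v(b)\ge u^*-(b-b^*)$ for $b\ge b^*$. If $1-b^*\ge1/\lambda$, integrating over $[b^*,b^*+1/\lambda]$ gives $Z(v)\ge e^{\lambda u^*}(1-e^{-1})/\lambda$. Otherwise $\lambda u^*<1$, while $Z(v)\ge Z(0)\ge1/(1+\lambda)$. In either case \eqref{eq:Z} holds.

For convergence, divide the ranks into $k$ equal intervals, and give type $v$ a rank drawn uniformly from the interval containing $F(v)$. This coupling has $\iint\rho\log\rho=\log k$. Comparing it with $\pi$ in \eqref{eq:eot} yields
\[
\E_\pi[v\,w(q)]\ge\E[v\,w(F(v))]-\frac{n-1}{k}-\frac{\log k}{\lambda}.
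\]
Since $w$ is strictly increasing, the assortative assignment $q=F(v)$ is the unique maximizer of $\E[v\,w(q)]$ among joint distributions with these marginals. So the law of $(v,q)$ converges weakly to it as $\lambda\to\infty$. In particular, $\int_I\omega\diff F\to\int_IF^{n-1}\diff F$ for every interval $I$.

The function $\omega$ is nondecreasing because $\log Z$ is convex. As $F$ is continuous and strictly increasing, it follows that $\omega(v)\to F(v)^{n-1}$ on $(0,1)$. By the bound just proved, $\tau(v)$ converges to the Nash payment $vF(v)^{n-1}-\int_0^vF(s)^{n-1}\diff s$.\qed

\subsection{Proof of Proposition~\ref{prop:allpay}}\label{app:allpay}

\emph{(1)}: Integrating \eqref{eq:volt} shows that, for every payment rule,
\[
\int_0^{\beta(q)}e^{-\lambda P(s)}\diff s\Big/\int_0^1e^{-\lambda P(s)}\diff s=N(q).
\]
Fix $q\in(0,1)$. Let $b$ be the first-price bid at rank $q$, and write $w=w(q)$. The first-price payment $P(s)=sW(s)$ is below $sw$ for $0<s<b$ and above $sw$ for $s>b$. Therefore
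\[
N(q)>\frac{\int_0^be^{-\lambda ws}\diff s}{\int_0^1e^{-\lambda ws}\diff s}
=\frac{1-e^{-\lambda wb}}{1-e^{-\lambda w}}>\frac{1-e^{-\lambda wb}}{1-e^{-\lambda}}.
\]
By \eqref{eq:allpay}, the all-pay bid at rank $q$ exceeds $wb$, which is the first-price payment at that rank. By Theorem~\ref{thm:char}, each type has the same distribution of ranks in the two auctions, and the claim follows.

\emph{(2)}: Let $y:=\beta-B$. By \eqref{eq:volt} and \eqref{eq:B},
\[
y'=ce^{\lambda y}-m,\qquad y(0)=0,\qquad y(1)=1-\E[v]\ge0.
\]
Suppose $y$ is negative somewhere. Then there is an interval $(q_1,q_2)$ on which $y<0$, with $y(q_1)=y(q_2)=0$. We have $y'(q_1)\le0$, so $c\le m(q_1)$. Since $m$ is nondecreasing, $y'<c-m\le0$ throughout the interval. This contradicts $y(q_2)=0$. Hence $\beta\ge B$.

Now $B(q)$ is the integral of $v$ over the event that the rank is at most $q$, and this event has probability $q$. Among events of that probability, the integral is minimized only by $\{F(v)\le q\}$, up to null sets. For $q\in(0,1)$ the two events differ, because $\pi>0$. Thus $B(q)>\int_0^qF^{-1}(s)\diff s$, which is the $q$-quantile of Nash bids.\qed

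\subsection{Proof of Proposition~\ref{prop:cv}}\label{app:cv}

For any coupling $\rho$, the function $R_\rho$ is bounded. It is also uniformly Lipschitz in $q$, since some rival's rank falls between $q$ and $q'$ with probability at most $(n-1)|q-q'|$.

Take a logit QRE with type--rank density $\pi$. Its payoffs are given by \eqref{eq:payoff} with $R=R_\pi$, so it is a logit QRE of the game in which this $R$ is held fixed. The proof of Theorem~\ref{thm:char} uses only the properties of $R$ listed in Lemma~\ref{lem:schr}. It shows that $\pi$ solves \eqref{eq:eot} for $R_\pi$, and that $\pi$ determines the strategy through \eqref{eq:volt} and \eqref{eq:sigma}.

Conversely, given such a $\pi$, the strategy \eqref{eq:sigma} has type--rank density $\pi$ and is the logit response to the payoffs it induces.

In the additive case, $R_\rho$ is a fixed function $R^0(x,q)$ plus a function of $q$ alone. The second term adds a constant to the objective in \eqref{eq:eot}. So $\pi$ has the required property if and only if it is the unique solution for $R^0$.\qed

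\subsection{Proof of Proposition~\ref{prop:test}}\label{app:test}

\emph{Only if}: By \eqref{eq:mix}, $L(s)=\int e^{sv}\diff\nu$. Hence $\partial^{\,j}(\bar v-\partial)^kL(s)=\int v^j(\bar v-v)^ke^{sv}\diff\nu\ge0$.

\emph{If}: We use two classical theorems (Widder, 1941). By Bernstein's theorem, a function whose derivatives of all orders are nonnegative on $[0,\lambda)$ equals its Taylor series at zero on that interval. The inequalities with $k=0$ show that this applies to $L$. By Hausdorff's theorem, $(\mu_j)$ is the moment sequence of a finite measure on $[0,\bar v]$, necessarily unique, if and only if
\[
\sum_{i=0}^k(-1)^i\binom ki\bar v^{\,k-i}\mu_{j+i}\ge0\qquad\text{for all }j,k\ge0.
\]
For $\mu_j:=L^{(j)}(0)$, these are our inequalities at $s=0$. So $L(s)=\int e^{sv}\diff\nu$ on $[0,\lambda)$, and also at $s=\lambda$ by continuity. That is, $g=\int e^{\lambda(vW-P)}\diff\nu$.

Set $\diff F:=Z\diff\nu$. By Fubini's theorem, its total mass is $\int_0^1g\diff b=1$. The logit responses to $G$ aggregate under $F$ to the density $g$, so they form a QRE.\qed

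\end{document}
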